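\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\et}{{\text{\rm et}}}
\newcommand{\crys}{{\text{\rm crys}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Rlim}{\operatorname{Rlim}}

\title{\bf A simpler proof of the structure theorem for \'etale motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We simplify the proof of Geisser's structure theorem for \'etale motivic
cohomology over algebraically closed fields. Linear algebra over Witt rings
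replaces the theorems of Illusie--Raynaud and Gros--Suwa. One clause of the
original statement, in degree $2n+1$ and positive characteristic, is
equivalent to an open question on algebraic cycles, and is proved in general
neither there nor here.
\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p\geq0$, let $X$
be a smooth projective variety of dimension $d$ over $k$, and let $n\geq 0$.
This note concerns Geisser's description \cite[Thm.~1.1]{geisser} of the
\'etale hypercohomology of Bloch's complex $\Z(n)$ on $X$. Write $b_j$ for the
Betti numbers of $X$ and, for a prime $l\neq p$, write $\rho_l$ for the
dimension of the $\Q_l$-span of the cycle classes in $H^{2n}_\et(X,\Q_l(n))$.

\begin{theorem}\label{main}
For $i\neq 2n$ there is a decomposition
$$H^i_\et(X,\Z(n))\cong D^i(n)\oplus C^i(n)\oplus P^i(n)$$
with the following properties.
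\begin{enumerate}
\item $D^i(n)$ is a $\Q$-vector space, and is zero if $i>\min\{2n,n+d\}$.
\item $C^i(n)\cong\bigoplus_{l\neq p}(\Q_l/\Z_l)^{r_l}\oplus F^i$, where
$F^i=\prod_{l\neq p}\Tor H^i_\et(X,\Z_l)$ is finite and
$$r_l=\begin{cases} b_{i-1}& i\neq 2n+1,\\
b_{2n}-\rho_l& i=2n+1.\end{cases}$$
The group $C^i(n)$ does not change under algebraically closed extensions of
$k$, and is zero unless $1\leq i\leq 2d+1$.
\item $P^i(n)$ is zero unless $p>0$, $n\leq d$ and $n+1\leq i\leq n+d+1$.
For $p>0$ it is $(\Q_p/\Z_p)^s\oplus P^i_c(n)$, where $s$ is finite and
$P^i_c(n)$ is the group of $k$-points of a commutative unipotent algebraic
group. As an abstract group, $P^i_c(n)$ is the direct sum of a finite group
and a finitely generated torsion $W(k)$-module.
\end{enumerate}
\end{theorem}

In particular $C^i(n)\cong\Q/\Z[\frac1p]^r\oplus F^i$ for $i\neq 2n+1$, with
$r$ and $F^i$ independent of $n$. So the theorem contains all assertions of
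\cite[Thm.~1.1]{geisser} but one: there a single exponent $r$ is also claimed
for $i=2n+1$. By (2), this is \emph{equivalent} to $\rho_l$ being independent
of $l$. We verify it in Section~\ref{odd} if $p=0$, $n\leq1$ or $n\geq d$.
For $p>0$ and $2\leq n\leq d-1$ we do not prove it, and to our knowledge it is
open. It is not proved in \cite{geisser} either. Proposition~2.1 there deduces
it from the surjection
$H^{2n}_\et(X,\Q_l/\Z_l(n))\to H^{2n+1}_\et(X,\Z(n))\{l\}$, which only gives
$r_l\leq b_{2n}$.

Away from $p$, the theorem comes from a short weight argument of
Colliot-Th\'el\`ene and Raskind \cite{ctr}, following Bloch; see
\cite[Prop.~3.1]{rs}, \cite[Thm.~1.3]{kahndiv} and \cite[App.~C]{cts}.
We keep this argument. The simplification is at $p$, where the proof in
\cite{geisser} rests on two substantial theorems about logarithmic de
Rham--Witt cohomology:
\begin{itemize}
\item the finite dimensionality of the associated pro-algebraic groups, due to
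Illusie--Raynaud \cite{ir} and Milne \cite[Prop.~3.1]{milne};
\item the comparison of its generic and special fibers in a family, due to
Gros--Suwa \cite[Thm.~II 2.1]{gs}.
\end{itemize}
We use neither. The first is replaced by a geometric series and the
Dieudonn\'e--Manin classification (Proposition~\ref{finite}). To avoid the
second, we spread out a single class instead of a whole cohomology group. It
is then enough to know that a Witt vector which vanishes at every closed point
is zero (Proposition~\ref{weight}). No rigidity theorem at $p$ is needed, and
the decomposition is read off from one exact sequence.

\medskip

{\bf Notation:} $\Tor A$, ${}_mA$ and $A\{l\}$ are the torsion, the
$m$-torsion and the $l$-primary torsion of an abelian group $A$. For every
prime $l$, we let $H^i_\et(Y,\Z_l(n))$ be the cohomology of
$\Rlim_r R\Gamma_\et(Y,\Z/l^r(n))$, and we let
$$c_l:H^i_\et(Y,\Z(n))\to H^i_\et(Y,\Z_l(n))$$
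be the natural map. Inverting $l$ in the target gives $H^i_\et(Y,\Q_l(n))$.
We write $H^i_\crys(Y)$ for crystalline cohomology over $\Z_p$; for a scheme
over a perfect ring $B$, this is also its crystalline cohomology over $W(B)$.
The absolute Frobenius induces $\varphi$ on $H^i_\crys(Y)$ and $\sigma$ on
$W(k)$. Algebraic groups need not be connected.

\section{Algebraically closed base fields}
We use the following standard results.

\begin{enumerate}
\item[(a)] On smooth schemes over a perfect field there are natural
isomorphisms $\Z/m(n)\cong\mu_m^{\otimes n}$ for $m$ invertible, and
$\Z/p^r(n)\cong\nu^n_r[-n]$ with $\nu_r^n=W_r\Omega^n_{\log}$, in the \'etale
topology \cite[Thm.~1.5]{gl2}, \cite[Thm.~8.5]{gl1}. The former induces the
usual cycle class. Moreover
$H^i_\et(X,\Z(n))\otimes\Q\cong\CH^n(X,2n-i)\otimes\Q$.
See \cite[\S\S2.2, 3.1]{kahn}.

\item[(b)] For $l\neq p$, the $\Z_l$-module
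$H^i_\et(X,\Z_l(n))\cong H^i_\et(X,\Z_l)$ is finitely generated and invariant
under algebraically closed extensions of $k$. Its rank $b_i$ is independent of
$l$ \cite{deligne}, and it is torsion free for almost all $l$ \cite{gabber}.

\item[(c)] For a smooth projective variety over $\F_q$, the eigenvalues of the
$q$-Frobenius on rational $l$-adic or crystalline cohomology of degree $i$
have absolute value $q^{i/2}$ \cite{deligne}, \cite{km}.

\item[(d)] For $Y$ smooth over a perfect field of characteristic $p>0$, the
complex $\Rlim_r R\Gamma(Y,W_r\Omega^\bullet)$ computes $H^*_\crys(Y)$. We
have $FV=VF=p$, and $\varphi=p^jF$ in degree $j$. The operators $V$ and $pF$
induce nilpotent endomorphisms of each $W_r\Omega^j$ \cite[I, II.1]{illusie}.
The sequence of \'etale sheaves
\begin{equation}\label{log}
0\to\nu^n_r\to W_r\Omega^n\xrightarrow{F-1}
W_r\Omega^n/\mathrm{d}V^{r-1}\Omega^{n-1}\to0
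\end{equation}
is exact \cite[I 5.7.2]{illusie}, \cite[\S1.4]{ctss}.

\item[(e)] For $Y$ smooth and proper over a perfect $\F_p$-algebra $B$,
the complex of $W(B)$-modules $R\Gamma_\crys(Y)$ is perfect and commutes with
derived base change along maps of perfect rings. Indeed, modulo $p$ it is de
Rham cohomology \cite[7.4, 7.8]{bo}, and both properties lift by $p$-adic
completeness \cite[Tag 09AW]{stacks}.
\end{enumerate}

In the next two propositions we assume $p>0$. The inclusions
$\nu^n_r[-n]\subseteq W_r\Omega^\bullet$ give a natural map
$$\epsilon:H^i_\et(Y,\Z_p(n))\to H^i_\crys(Y)^{\varphi=p^n}.$$

\begin{proposition}\label{finite}
The map $H^i_\et(X,\Z_p(n))\to H^i_\crys(X)[\frac1p]$ induced by $\epsilon$
has kernel of finite exponent, and its image is a finitely generated
$\Z_p$-module. In particular, its kernel is the torsion subgroup.
\end{proposition}

\begin{proof}
On the pro-sheaf $W_\cdot\Omega^j$ we have
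$$\varphi-p^n=\begin{cases}
p^jF\,(1-p^{n-j-1}V)& j<n,\\
p^n\,(F-1)& j=n,\\
p^n\,(p^{j-n}F-1)& j>n.
\end{cases}$$
By (d), the factor in parentheses is invertible for $j\neq n$, and is an
epimorphism with kernel $\nu^n_\cdot$ for $j=n$. Since $FV=VF=p$, the homology
of the sequence of pro-complexes
$$0\to\nu^n_\cdot[-n]\to W_\cdot\Omega^\bullet
\xrightarrow{\varphi-p^n}W_\cdot\Omega^\bullet\to0$$
is killed by $p^n$. Applying $\Rlim R\Gamma(X,-)$ gives an exact sequence
$$H^{i-1}_\crys(X)\xrightarrow{\varphi-p^n}H^{i-1}_\crys(X)\to
H^i_\et(X,\Z_p(n))\xrightarrow{\ \epsilon\ }H^i_\crys(X)$$
in the category of abelian groups modulo groups of finite exponent.

Each $H^j_\crys(X)$ is a finitely generated $W(k)$-module, and
$\phi=p^{-n}\varphi$ is a $\sigma$-linear automorphism of
$H^j_\crys(X)[\frac1p]$. It remains to see, for a lattice $\Lambda$ in this
space, that $(\phi-1)\Lambda$ contains a lattice and that $\Lambda^{\phi=1}$
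is finitely generated over $\Z_p$. Neither assertion depends on the choice of
$\Lambda$. By the Dieudonn\'e--Manin classification \cite{manin}, we can take
$\Lambda$ to be a direct sum of copies of $(W(k),\sigma)$ and of modules on
which $\phi$ or $\phi^{-1}$ is a topologically nilpotent endomorphism. On
$W(k)$, the map $\sigma-1$ is onto with kernel $\Z_p$. Any other summand
$\Lambda'$ has no nonzero fixed vector, and
$(\phi-1)\Lambda'\supseteq\Lambda'$ by the geometric series.
\end{proof}

\begin{proposition}\label{torsion}
The group $T=\Tor H^i_\et(X,\Z_p(n))$ is the group of $k$-points of a
commutative unipotent algebraic group. It is abstractly isomorphic to the
direct sum of a finite group and finitely many groups $W_j(k)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{finite} there is an $r\geq1$ with $p^rT=0$. For $t\geq r$
the coefficient sequence reads
$$0\to H^{i-1}_\et(X,\Z_p(n))/p^t\to H^{i-1}_\et(X,\Z/p^t(n))\to T\to0.$$
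Reduction from $t=2r$ to $t=r$ is onto on the left terms, and is $p^r=0$ on
the right terms. Hence its cokernel on the middle terms is $T$.

At level $2r$, the last two sheaves in \eqref{log} are coherent on $W_{2r}X$.
So their cohomology is computed by bounded above complexes of finite free
$W_{2r}(k)$-modules, and $1$ and $F$ are represented by a linear and a
$\sigma$-linear chain map. A shifted cone $(G,\partial)$ of their difference
represents $R\Gamma_\et(X,\Z/p^{2r}(n))$. Its terms are unipotent groups
$W_{2r}(k)^a$, and its differentials are algebraic homomorphisms. The terms
are flat over $\Z/p^{2r}$, so $G/p^r$ represents $R\Gamma_\et(X,\Z/p^r(n))$.
Therefore
$$T\cong\{x\in G^{i-1}\mid \partial x\in p^rG^i\}\,/\,
(\ker\partial+p^rG^{i-1})$$
is a quotient of closed subgroups of $G^{i-1}$.

By Pr\"ufer's theorem, a group of finite exponent is a direct sum of cyclic
groups. The number of summands $\Z/p^j$ in $T$ is the $\F_p$-dimension of
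${}_p(p^{j-1}T)/{}_p(p^jT)$. This is again an algebraic group, so the number
is finite or equal to $|k|$. Finally, a direct sum of $|k|$ copies of $\Z/p^j$
is isomorphic to $W_j(k)$.
\end{proof}

We return to arbitrary characteristic for the main step.

\begin{proposition}\label{weight}
If $i\neq2n$, then $c_l(x)$ is torsion for every $x\in H^i_\et(X,\Z(n))$ and
every prime $l$.
\end{proposition}

\begin{proof}
By (a), we may replace $x$ by a multiple and assume that it is the class of a
higher Chow cycle. Choose a finitely generated subring $A\subseteq k$ and a
smooth projective model $\X/A$ of $X$ such that the cycle is defined over the
fraction field $k_0$ of $A$. We are free to invert a nonzero element of $A$.

If $l\neq p$, take $A$ normal and containing $\frac1l$. By smooth and proper
base change, the Galois group of $k_0$ acts on $H^i_\et(X,\Q_l(n))$ through
its quotient $\pi_1(\Spec A)$. It fixes $c_l(x)$. By (c), the geometric
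Frobenius of a closed point with residue field $\F_q$ has eigenvalues of
absolute value $q^{i/2-n}\neq1$. Hence $c_l(x)$ is torsion.

If $l=p$, take $A$ smooth over $\F_p$ and such that the cycle extends to $\X$.
Applying $\epsilon c_p$ on $\X$ gives a class $v\in H^i_\crys(\X)$ with
$\varphi v=p^nv$. At a closed point $s$ of $\Spec A$, with residue field
$\kappa(s)=\F_q$, the $q$-Frobenius multiplies the restriction
$v_s\in H^i_\crys(\X_s)$ by $q^n\neq q^{i/2}$. So every $v_s$ is torsion,
by (c).

Let $B\subseteq k$ be the perfection of $A$. By the Nullstellensatz, $A$
embeds in $\prod_s\kappa(s)$. The same is then true of $B$, and hence
\begin{equation}\label{witt}
W(B)\hookrightarrow\prod_sW(\kappa(s)).
\end{equation}
Using (e), represent $R\Gamma_\crys(\X_B)$ by a bounded complex $L$ of finite
projective $W(B)$-modules, and put $N=\coker(L^{i-1}\to L^i)$. Then $v$
defines an element of $N$. For every map from $B$ to a perfect field $\kappa$,
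base change gives
$$H^i_\crys(\X_\kappa)\subseteq N\otimes_{W(B)}W(\kappa).$$
Let $\lambda:N\to W(B)$ be a linear form. Since $v_s$ is torsion, $\lambda(v)$
maps to zero in each $W(\kappa(s))$, so $\lambda(v)=0$ by \eqref{witt}. Now
$W(B)\subseteq W(k)$ is a domain and $N$ is finitely generated. Thus $v$,
being killed by all linear forms, is annihilated by a nonzero element of
$W(B)$. It follows that $v$ vanishes in $N\otimes_{W(B)}W(k)[\frac1p]$, that
is, $\epsilon c_p(x)=0$ in $H^i_\crys(X)[\frac1p]$. By
Proposition~\ref{finite}, $c_p(x)$ is torsion.
\end{proof}

\begin{proof}[Proof (Theorem \ref{main})]
Put $H^j=H^j_\et(X,\Z(n))$, $M^j_l=H^j_\et(X,\Z_l(n))$ and
$M^j=\prod_lM^j_l$. The map
$$R\Gamma_\et(X,\Z(n))\to\prod_l\Rlim_rR\Gamma_\et(X,\Z/l^r(n))$$
is an isomorphism modulo every prime, so the cohomology groups $Q^j$ of its
cone are $\Q$-vector spaces. With $E=\coker(H^{i-1}\to M^{i-1})$, we get an
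exact sequence
$$0\to E\to Q^{i-1}\to H^i\xrightarrow{\ c\ }M^i\to Q^i.$$
Almost all $M^i_l$ are torsion free by (b), so the image of $c$ is torsion by
Proposition~\ref{weight}. It is all of $\Tor M^i$, because $Q^i$ is torsion
free. The kernel $Q^{i-1}/E$ of $c$ is divisible. Hence it is a direct summand
of $H^i$, and is itself the direct sum of a $\Q$-vector space $D^i(n)$ and of
its torsion subgroup $E\otimes\Q/\Z$. Thus
$$H^i\cong D^i(n)\oplus(E\otimes\Q/\Z)\oplus\Tor M^i.$$

The last summand is $F^i\oplus P^i_c(n)$, where $F^i$ is finite by (b), and
$P^i_c(n)=\Tor M^i_p$ (omitted if $p=0$) is described by
Proposition~\ref{torsion}. For the middle summand, let $S_l$ be the
$\Q_l$-span of the image of $H^{i-1}$ in $H^{i-1}_\et(X,\Q_l(n))$, and let
$\Lambda_l$ be the image of $M^{i-1}_l$ in this space. By (b) and
Proposition~\ref{finite}, $\Lambda_l$ is a $\Z_l$-lattice of finite rank. As
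the other factors of $M^{i-1}$ are $l$-divisible,
$$E\otimes\Q_l/\Z_l\cong H^{i-1}_\et(X,\Q_l(n))/(S_l+\Lambda_l)
\cong(\Q_l/\Z_l)^{r_l},$$
where $r_l$ is the codimension of $S_l$. If $i\neq2n+1$, then $S_l=0$ by
Proposition~\ref{weight}. If $i=2n+1$, then $S_l$ is the span of the cycle
classes by (a). This gives the stated form of $C^i(n)$ and $P^i(n)$, with
$s=r_p$.

For $l\neq p$, an algebraically closed extension of $k$ does not change the
groups $M^j_l$. Nor does it change $S_l$: a cycle over the larger field
spreads out to a family over a smooth $k$-variety, and has the same class as
the member at a general $k$-point. The natural exact sequence
$$0\to E\otimes\Q_l/\Z_l\to H^i\{l\}\to\Tor M^i_l\to0$$
now shows that $C^i(n)$ is unchanged.

Finally, $D^i(n)\cong\CH^n(X,2n-i)\otimes\Q$ is zero if $2n-i<0$, or if $n$
exceeds the dimension $d+2n-i$ of $X\times\Delta^{2n-i}$. The group ${}_mH^i$
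is a quotient of $H^{i-1}_\et(X,\Z/m(n))$. For $m$ invertible in $k$, the
latter is zero unless $0\leq i-1\leq2d$. For $m=p^r$ it is
$H^{i-1-n}_\et(X,\nu^n_r)$. This is zero unless $n\leq d$ and
$0\leq i-1-n\leq d$, because $\nu_r^n=0$ for $n>d$ and $X$ has
$p$-cohomological dimension at most $d$ \cite[X, Cor.~5.2]{sga4}.
\end{proof}

\subsubsection*{Remarks}
\begin{enumerate}
\item Comparing $\nu^n_\cdot$ with the kernel of $\varphi-p^n$ goes back to
Illusie \cite[II 5.5]{illusie} and Milne \cite[\S1]{milne}; see also Morrow
\cite[Prop.~3.2]{morrow}. Proposition~\ref{finite} keeps track of the
denominators in this comparison. For $n=1$, Grammatica
\cite[\S5.1]{grammatica} already obtains the finite exponent without
\cite{ir}, by means of the Nygaard filtration.
\item That $H^j_\et(X,\nu^n_r)$ is the group of points of a perfect algebraic
group is \cite[Lemma~1.8]{milne}. It is noted in \cite[\S1]{grammatica} that
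the natural structure on the torsion is that of a unipotent group, not of a
$W(k)$-module. Proposition~\ref{torsion} shows that the wording of
\cite{geisser} is nevertheless correct for the abstract groups.
\item The use of the uniquely divisible cone is taken from Kahn
\cite[\S3.1]{kahn}.
\item Detecting crystalline classes on closed fibers is familiar from Ogus's
theory of convergent isocrystals; see \cite[\S1]{morrow}. In
Proposition~\ref{weight} the class is torsion on \emph{every} closed fiber,
which is why \eqref{witt} suffices.
\end{enumerate}

\section{The degree $2n+1$}\label{odd}
We end with the cases in which we can prove the remaining clause of
\cite[Thm.~1.1]{geisser}.

\begin{proposition}
We have $C^{2n+1}(n)\cong\Q/\Z[\frac1p]^r\oplus F^{2n+1}$ for some $r$ if and
only if $\rho_l$ is independent of $l\neq p$. This holds in each of the
following cases:
\begin{enumerate}
\item $p=0$;
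\item $n\leq1$ or $n\geq d$;
\item numerically trivial cycles of codimension $n$ on $X$ have class zero in
$H^{2n}_\et(X,\Q_l(n))$ for all $l\neq p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The equivalence follows from Theorem~\ref{main}(2) by comparing coranks.

1) As $\rho_l$ is invariant under algebraically closed extensions, we may
assume $k=\mathbb C$. Then $\rho_l$ is the dimension of the $\Q$-span of the
cycle classes in singular cohomology.

2) We have $\rho_l=1$ for $n=0,d$, and $\rho_l=0$ for $n>d$. For $n=1$ the
Kummer sequence embeds $\NS(X)\otimes\Q_l$ in $H^2_\et(X,\Q_l(1))$, so
$\rho_l$ is the Picard number.

3) Let $\rho$ be the dimension of $\CH^n(X)\otimes\Q$ modulo numerical
equivalence. Intersecting with cycles of complementary dimension shows that
numerically independent cycles have $\Q_l$-independent classes, so
$\rho\leq\rho_l$. The hypothesis gives $\rho_l\leq\rho$.
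\end{proof}

The standard conjectures predict that (3) always holds. For the related open
problems on independence of $l$, see van Dobben de Bruyn \cite{vddb}.

\small
\begin{thebibliography}{99}

\bibitem{sga4} {\sc M.\ Artin, A.\ Grothendieck, J.-L.\ Verdier},
Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3.
Lecture Notes in Math. 305, Springer, 1973.

\bibitem{bo} {\sc P.\ Berthelot, A.\ Ogus}, Notes on crystalline cohomology.
Princeton University Press, 1978.

\bibitem{ctr} {\sc J.-L.\ Colliot-Th\'el\`ene, W.\ Raskind},
$K_2$-cohomology and the second Chow group. Math. Ann. 270 (1985), 165--199.

\bibitem{ctss} {\sc J.-L.\ Colliot-Th\'el\`ene, J.-J.\ Sansuc, C.\ Soul\'e},
Torsion dans le groupe de Chow de codimension deux.
Duke Math. J. 50 (1983), 763--801.

\bibitem{cts} {\sc J.-L.\ Colliot-Th\'el\`ene, S.\ Schreieder},
Divisibility phenomena in motivic Bloch--Ogus theory. arXiv:2605.22494.

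\bibitem{deligne} {\sc P.\ Deligne}, La conjecture de Weil I.
Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{vddb} {\sc R.\ van Dobben de Bruyn}, The equivalence of several
conjectures on independence of $\ell$.
\'Epijournal G\'eom. Alg\'ebrique 4 (2020), Art. 16.

\bibitem{gabber} {\sc O.\ Gabber}, Sur la torsion dans la cohomologie
$l$-adique d'une vari\'et\'e.
C. R. Acad. Sci. Paris S\'er. I Math. 297 (1983), 179--182.

\bibitem{geisser} {\sc T.\ Geisser}, On the structure of \'etale motivic
cohomology. J. Pure Appl. Algebra 221 (2017), 1614--1628.
Our references are to arXiv:1609.02273.

\bibitem{gl1} {\sc T.\ Geisser, M.\ Levine}, The $K$-theory of fields in
characteristic $p$. Invent. Math. 139 (2000), 459--493.

\bibitem{gl2} {\sc T.\ Geisser, M.\ Levine}, The Bloch--Kato conjecture and a
theorem of Suslin--Voevodsky. J. Reine Angew. Math. 530 (2001), 55--103.

\bibitem{grammatica} {\sc L.\ Grammatica}, Some applications of the Nygaard
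filtration and quasisyntomic descent in positive characteristic.
arXiv:2507.08568.

\bibitem{gs} {\sc M.\ Gros, N.\ Suwa}, Application d'Abel--Jacobi $p$-adique
et cycles alg\'ebriques. Duke Math. J. 57 (1988), 579--613.

\bibitem{illusie} {\sc L.\ Illusie}, Complexe de de Rham--Witt et cohomologie
cristalline. Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 501--661.

\bibitem{ir} {\sc L.\ Illusie, M.\ Raynaud}, Les suites spectrales associ\'ees
au complexe de de Rham--Witt. Publ. Math. IH\'ES 57 (1983), 73--212.

\bibitem{kahn} {\sc B.\ Kahn}, Classes de cycles motiviques \'etales.
Algebra Number Theory 6 (2012), 1369--1407; arXiv:1102.0375.

\bibitem{kahndiv} {\sc B.\ Kahn}, Divisibility properties of motivic
cohomology. arXiv:1801.06010.

\bibitem{km} {\sc N.\ Katz, W.\ Messing}, Some consequences of the Riemann
hypothesis for varieties over finite fields. Invent. Math. 23 (1974), 73--77.

\bibitem{manin} {\sc Yu.\ Manin}, The theory of commutative formal groups over
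fields of finite characteristic. Russian Math. Surveys 18 (1963), no. 6, 1--83.

\bibitem{milne} {\sc J.\ Milne}, Values of zeta functions of varieties over
finite fields. Amer. J. Math. 108 (1986), 297--360.

\bibitem{morrow} {\sc M.\ Morrow}, A variational Tate conjecture in
crystalline cohomology. arXiv:1408.6783.

\bibitem{rs} {\sc A.\ Rosenschon, V.\ Srinivas}, \'Etale motivic cohomology
and algebraic cycles. J. Inst. Math. Jussieu 15 (2016), 511--537.

\bibitem{stacks} {\sc The Stacks Project Authors}, The Stacks Project.

\end{thebibliography}
\end{document}
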